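\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the High-dimensional Power of Spanning-tree, Nearest-neighbor
and Cross-match Two-Sample Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Graph-based two-sample tests connect nearby observations and reject when few edges run between the two samples. The best known are the minimum spanning tree test of Friedman and Rafsky, the nearest-neighbor test of Schilling and Henze, and Rosenbaum's cross-match test. They are widely applied to high-dimensional data, but the theory of their local power against a shift in mean keeps the dimension fixed.

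We find the exact local power of all three tests for spherical Gaussian populations when the dimension $d$ and the total sample size $N$ grow together. For the cross-match test the formula holds at every relative rate of growth. For the other two it holds once $d$ exceeds a fixed power of $\log N$, with no upper limit on $d$, and the number of neighbors may be as large as $N^{1-c}$. In that range, the versions with $O(N)$ edges begin to have power at a squared signal-to-noise ratio of order $\sqrt{d/(N\log N)}$. This is only a factor $\sqrt{\log N}$ better than the linear-time kernel test, which pairs observations without looking at them. We also show that no graph of comparable density in a broad class improves the order.
\end{abstract}

\section{Introduction}

This paper concerns two-sample tests that are built from a geometric graph. We observe samples from distributions $P$ and $Q$ on $\R^d$. The tests are designed for \textit{general} alternatives,
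\begin{equation}\tag{GA}
H_0: P=Q \quad\mbox{against}\quad H_1: P\neq Q,
\end{equation}
and use nothing but interpoint distances. We ask how well they detect the most basic departure from the null, a \textit{mean shift},
\begin{equation}\tag{MSA}
P=\mathcal N(\mu_P,\sigma^2I),\qquad Q=\mathcal N(\mu_Q,\sigma^2I),\qquad \mu_P\ne\mu_Q .
\end{equation}
Its size is measured by the signal-to-noise ratio $\Psi=\|\mu_P-\mu_Q\|/\sigma$.

\subsection{Graph-based testing terminology}

Write the pooled sample as $x_1,\dots,x_N$, with $N=2n$, and let $X$ be the $N\times d$ matrix with these rows. The label $\ell_i$ is $+1$ if $x_i$ came from $P$ and $-1$ otherwise. From $X$ alone one builds a simple graph $G$ with $M$ edges, adjacency matrix $A$ and degrees $D_i$. The three classical choices are:
\begin{enumerate}
\item[MST.] the Euclidean minimum spanning tree \cite{fr};
\item[NN.] the graph joining every point to its $K$ nearest neighbors \cite{schilling,henze};
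\item[CM.] the perfect matching of least total squared length, which gives the cross-match test \cite{rosenbaum}.
\end{enumerate}
For MST and CM we set $K=1$. The \textit{edge-count test} rejects when
\begin{equation}\label{eq:test}
T:=\sum_{\{i,j\}\in G}\ell_i\ell_j\;>\;z_\alpha\sqrt M ,
\end{equation}
where $\Phi$ is the standard normal cdf and $\Phi(z_\alpha)=1-\alpha$. The number of edges between the samples is $(M-T)/2$. The \textit{power} is the probability of rejection under the alternative.

\subsection{Motivation}

Graph-based tests can be computed and calibrated whatever the dimension, and this is a common reason for choosing them \cite{chenfriedman}. It does not follow that they are sensitive in the regime
\begin{equation}\tag{HD}
(N,d)\to\infty .
\end{equation}
For mean tests and kernel tests, the power under HD and MSA is known exactly. For graph-based tests, to our knowledge, even the order of the smallest detectable shift has been open.

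A second reason comes from geometry. In high dimensions a few points, called \textit{hubs}, are the nearest neighbors of many others \cite{nrt,hubs}. Matchings have no hubs, while the other two graphs do. A power formula with the right constant says how much this matters.

\subsection{Related Work (fixed dimension)}

Consistency against GA was proved for NN in \cite{schilling,henze}, for MST in \cite{hp}, and for CM in \cite{acp}. Bhattacharya showed that these sparse graphs have zero Pitman efficiency \cite{bh19}, and then determined the local power and detection thresholds of the nearest-neighbor test \cite{bh20}. Kanekar \cite{kanekar} allows $K$ to grow. These are the closest precedents for our theorem. They use the fact that in fixed dimension the sample looks locally like a homogeneous Poisson process. When $d\gg\log N$ all interpoint distances are nearly equal, and that description is lost.

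\subsection{Related Work (HD)}

Chen and Qin \cite{cq} derived the power of a U-statistic for MSA. Ramdas, Reddi, P\'oczos, Singh and Wasserman \cite{ramdas} did so for a test aimed at GA, the linear-time maximum mean discrepancy (MMD). They do not study graph-based tests, but remark that the cross-match test lacked a high-dimensional analysis. Quadratic-time kernel tests were treated later \cite{gaoshao,yanzhang}.

For graph-based statistics, null distributions are understood in considerable generality \cite{zhuchen,athreya}. Under location alternatives there are consistency results as $d\to\infty$, for signals such as $\Psi^2\asymp d$ or $\Psi^2\gg\sqrt d$ \cite{bmg,ghosh}. Such signals are larger than the threshold found here by a factor of at least $\sqrt{N\log N}$. The closest high-dimensional work is that of Chen \cite{chen26}, who studies how dimension affects the power of nearest-neighbor tests against a change of \textit{scale}.

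\section{Power of edge-count tests (the basic argument)}

Our starting point is the method of \cite{ramdas}. The linear-time MMD is a sum over disjoint pairs of observations. A Taylor expansion reduces each term to an inner product, and a fourth-moment bound that does not involve $d$ gives normality however fast $d$ grows.

An edge count has a similar structure, with the pairs chosen by the data. The graphs are unchanged by translations, rotations and rescalings, so we may write
\[
x_i=\ell_i\mu+g_i,\qquad g_i\sim\mathcal N(0,I),\qquad \|\mu\|=a:=\Psi/2 .
\]
Let the labels be independent fair signs. Given $X$ they are still independent, with means $u_i=\tanh h_i$, where $h=X\mu$. This conditioning is also used in \cite{hp,bh20}. With $\epsilon_i=\ell_i-u_i$ we have the identity
\begin{equation}\label{eq:decomp}
T=\sum_{G}\epsilon_i\epsilon_j+\sum_i\epsilon_i(Au)_i+f(h),\qquad f(h):=\sum_G\tanh h_i\tanh h_j ,
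\end{equation}
where $\sum_G$ runs over edges. The first sum should behave as it does under the null. Expanding $\tanh$ and averaging over the direction of $\mu$ suggests that
\begin{equation}\label{eq:guess}
f(h)\approx\sum_G\ip{\mu}{x_i}\ip{\mu}{x_j}\approx\frac{a^2}{d}\sum_G\ip{x_i}{x_j}.
\end{equation}
The power would then depend on one geometric quantity, the average inner product along an edge. So far this is only a heuristic.

\subsection{The obstacles in high dimensions}

\begin{enumerate}
\item[C1.] The graph is selected using data whose law depends on $\mu$, and it may favor the direction of $\mu$. This selection effect has to be controlled for graphs defined by a global optimization.
\item[C2.] For sparse graphs and $d\gg N\log N$, the critical value of $a$ tends to infinity. The expansion of $\tanh$ then fails, and $X$ and $\mu$ nearly determine the labels. A different $h$ is needed.
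\item[C3.] Hubs have degrees polynomial in $N$. They inflate the middle term of \eqref{eq:decomp} and threaten the normality of the first.
\item[C4.] The average inner product along an edge must be found, with its constant, for each graph.
\end{enumerate}

\section{Assumptions and Contributions}

Throughout, $L=\log N$. The letters $c,C$ denote positive constants whose values may change.

\begin{enumerate}
\item[A1.] The labels are independent fair signs, so each sample has expected size $n$. Given the labels, the observations are independent, with $P,Q$ as in (MSA).
\item[A2.] For MST and NN only: $d\ge L^{23}$, and $1\le K\le N^{1-c}$ for some fixed $c>0$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume A1 and A2, let $(N,d)\to\infty$, and define
\[
\gamma_{\rm MST}=\Psi^2\sqrt{\frac{n\log N}{6d}},\qquad
\gamma_{\rm NN}=\Psi^2\sqrt{\frac{nK\log(N/K)}{6d}},\qquad
\gamma_{\rm CM}=\frac{\Psi^2}{4}\sqrt{n\,(1-N^{-2/d})}.
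\]
For each of the three graphs, the test \eqref{eq:test} has asymptotic type-1 error $\alpha$. Along every sequence of alternatives on which the corresponding $\gamma$ is bounded, its power is
\[
\Phi(\gamma-z_\alpha)+o(1).
\]
\end{theorem}

The cross-match formula needs no relation between $N$ and $d$. It changes character at $d\asymp\log N$.

\begin{corollary}
If $d=o(\log N)$, then $\gamma_{\rm CM}\sim\sqrt n\,\Psi^2/4$, which is free of $d$. If $d/\log N\to\infty$, then $\gamma_{\rm CM}\sim\Psi^2\sqrt{n\log N/(8d)}$.
\end{corollary}

Most of the proof applies to any graph that is unchanged by translations, rotations and rescalings of the data and has the following properties under the null. Here $m:=KN$, and $\|A\|$ is the operator norm.
\begin{enumerate}
\item[G1.] The edges can be oriented so that every out-degree is at most $K$.
\item[G2.] $\|A\|^2=o_P(m)$.
\item[G3.] $\sum_iD_i^2=o_P\big(m^{3/2}\sqrt{d/L}\big)$.
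\end{enumerate}
These hold, for instance, for every graph of bounded degree when $d/L\to\infty$. Within this class, a better choice of graph can improve only the constant.

\begin{corollary}\label{cor:any}
Assume A1, $d/L\to\infty$ and $K\le N^{1-c}$. Let $G$ be an invariant graph satisfying G1--G3, with $M\ge cm$. If $\bar\gamma=\Psi^2\sqrt{nK\log(N/K)/(4d)}$ is bounded, then the power of \eqref{eq:test} is at most $\Phi(\bar\gamma-z_\alpha)+o(1)$.
\end{corollary}

\subsection{Remarks on the assumptions}

\begin{enumerate}
\item[A1.] Random sample sizes are customary in this subject; \cite{bh20} uses a Poisson version. Our proof does rely on spherical Gaussian noise and on equal sampling probabilities.
\item[A2.] The exponent 23 is not optimized. A lower bound on $d$ is needed in our argument because, up to logarithms, our bound on $\sum_iD_i^2$ for MST and NN is $m^{3/2}$, at the edge of G3.
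\end{enumerate}
The theorem is a local one: it covers every limiting power in $[\alpha,1)$, and makes no claim about sequences with $\gamma\to\infty$. Some error terms decay only like powers of $1/\log N$, and we have not examined finite-sample accuracy by simulation.

\subsection{Remark on variants of the statistics}

One often standardizes $T$ by its mean and variance under random permutation of the labels. This gives the same limit. Since $\sum_i\ell_i=O_P(\sqrt N)$, products of two and of four distinct labels have permutation means $O_P(N^{-1})$ and $O_P(N^{-2})$. So the permutation mean of $T$ is $O_P(K)=o_P(\sqrt m)$, and its second moment is $M+O_P(\sum_iD_i^2/N+K^2)=M+o_P(m)$, because $\sum_iD_i^2\le N\|A\|^2$.

Schilling and Henze count mutual neighbors twice. There are $o_P(m)$ mutual pairs (Lemma \ref{lem:geom}). Lemma \ref{lem:clt}, applied to the graph they form, shows that they contribute $o_P(\sqrt m)$. The theorem therefore covers that version too.

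\subsection{Comparisons to MMD and Chen--Qin}

For small signals, the linear-time MMD test has power $\Phi(\gamma_0-z_\alpha)$ with $\gamma_0=\Psi^2\sqrt{n/(8d)}$ \cite{ramdas}, and the test of \cite{cq} has $\sqrt n\,\gamma_0$ in place of $\gamma_0$. Under A2 the five tests compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|ccccc}
test & linear MMD & CM & MST & NN & Chen--Qin\\ \hline
$\gamma/\gamma_0$ & $1$ & $\sqrt{\log N}$ & $\sqrt{\frac43\log N}$ & $\sqrt{\frac43K\log\frac NK}$ & $\sqrt n$
\end{tabular}
\end{center}
At constant $\Psi$, the sparse graphs begin to have power at $n\asymp d/\log d$, compared with $n\asymp d$ for linear MMD and $n\asymp\sqrt d$ for Chen--Qin. The ratio $4/3$ between MST and CM is the product of two factors. The tree has twice as many edges, but its preference for points of small norm multiplies the squared signal per edge by $2/3$.

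\section{Proof of Theorem 1}

By passing to subsequences, we may assume that $d/L$ is bounded or tends to infinity. The first case concerns only CM and is treated in Appendix \ref{app:small}. From now on $d/L\to\infty$. Put
\[
\theta=a^2/d,\qquad \beta=a^2\sqrt{N/d}.
\]
Boundedness of $\gamma$ (or $\bar\gamma$) means that
\begin{equation}\label{eq:local}
\beta^2KL=O(1),\qquad\mbox{so that}\qquad \beta\to0,\quad \theta\sqrt{dL}=\beta\sqrt{L/N}=O(m^{-1/2}).
\end{equation}

The power does not depend on the direction of $\mu$, so we make $\mu$ random:
\begin{enumerate}
\item[(S)] if $d\le N/\sqrt L$, it is uniform on the sphere of radius $a$;
\item[(N)] if $d>N/\sqrt L$, it is $\mathcal N(0,\theta I)$. In this case $N\theta\le\beta L^{1/4}\to0$.
\end{enumerate}
Choice (S) leaves the power unchanged, and (N) changes it by $o(1)$ (Appendix \ref{app:prior}). Conditional expectations given $X$ now average over $\mu$ as well. We write $\Prob_0,\E_0$ for the null, under which $X$ has independent standard normal entries. The standard facts F1--F3 about such a matrix are listed in Appendix \ref{app:facts}. The next four subsections address C1--C4 in turn.

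\subsection{The Conditional Mean}

The first lemma shows that the right side of \eqref{eq:guess} is the conditional mean of $T$, even when $a$ is large. We expand the likelihood in one observation at a time. This combines the second moment method for Gaussian mixtures \cite{banks} with a leave-one-out (cavity) argument.

\begin{lemma}\label{lem:mean}
Under \eqref{eq:local}, the law of $X$ is within $o(1)$ of $\Prob_0$ in total variation. If $G$ satisfies G1, then
\[
\E[T\mid X]=\theta\sum_G\ip{x_i}{x_j}+o_P(\sqrt m).
\]
\end{lemma}

\begin{proof}
Let $\mu'$ be an independent copy of $\mu$, and $t=\ip{\mu}{\mu'}$. For both priors, $\E t^8\le C(\beta^2/N)^4$, and $\E e^{st}\le e^{s^2\beta^2/N}$ for $|s|\le2N$. For (N) the latter follows from $\E e^{st}=(1-s^2\theta^2)^{-d/2}$. If $S$ is a sum of $2N$ independent fair signs, then
\[
\E\cosh^{2N}t=\E e^{St}\le\E e^{S^2\beta^2/N}\le(1-4\beta^2)^{-1/2}.
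\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:overlap}
\E\cosh^Nt\to1,\qquad \kappa:=\E[t^4\cosh^Nt]\le C\beta^4/N^2 .
\end{equation}

Define $c_k=e^{-\|\mu\|^2/2}\cosh\ip{\mu}{x_k}$ and $s_k=e^{-\|\mu\|^2/2}\sinh\ip{\mu}{x_k}$, and let primes denote the same quantities with $\mu'$. Gaussian integration gives
\begin{equation}\label{eq:kernels}
\E_0c_k=1,\quad \E_0c_kc_k'=\cosh t,\quad \E_0s_ks_k'=\sinh t,\quad \E_0\,s_k\ip{\mu'}{x_k}=t .
\end{equation}
The density of $X$ with respect to $\Prob_0$ is $\Lambda=\E_\mu\prod_kc_k$, and $\E_0\Lambda^2=\E\cosh^Nt\to1$. Hence $\Lambda\to1$ in $L^2(\Prob_0)$. This proves the first claim and lets us verify statements about $X$ under $\Prob_0$.

By Bayes' formula, for $i\neq j$,
\[
\Lambda\,\E[\ell_i\ell_j\mid X]=\E_\mu\Big[s_is_j\prod_{k\ne i,j}c_k\Big]=\ip{b_{ij}}{x_j}+r_{ij},
\]
where
\[
b_{ij}=\E_\mu\Big[\mu\,s_i\prod_{k\ne i,j}c_k\Big],\qquad
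r_{ij}=\E_\mu\Big[s_i\,(s_j-\ip{\mu}{x_j})\prod_{k\ne i,j}c_k\Big].
\]
Also put $b_i=\E_\mu[\mu s_i\prod_{k\ne i}c_k]$, and note that $\theta x_i=\E_\mu[\mu\ip{\mu}{x_i}]$. We use \eqref{eq:kernels} together with $|\sinh t|\le|t|\cosh t$, $|\sinh t-t|\le|t|^3\cosh t$ and $\cosh^kt-1\le kt^2\cosh^kt$ to get
\begin{align*}
\E_0r_{ij}^2&=\E[\sinh t\,(\sinh t-t)\cosh^{N-2}t]\le\kappa,\\
\E_0\|b_{ij}-b_i\|^2&=\E[t\sinh t\,(\cosh t-1)\cosh^{N-2}t]\le\kappa,\\
\E_0\|b_i-\theta x_i\|^2&=\E[t\,(\sinh t\cosh^{N-1}t-t)]\le N\kappa .
\end{align*}
Under $\Prob_0$ the vector $b_{ij}-\theta x_i$ is independent of $x_j$. So with probability tending to one, for all $i\ne j$,
\[
|\ip{b_{ij}-\theta x_i}{x_j}|\le3\sqrt L\,\big(\|b_{ij}-b_i\|+\|b_i-\theta x_i\|\big).
\]
Orient the edges as $i\to j$ according to G1. There are at most $m$ of them, and each $i$ occurs at most $K$ times as a tail. By Cauchy--Schwarz,
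\begin{align*}
\Big|\Lambda\,\E[T\mid X]-\theta\sum_G\ip{x_i}{x_j}\Big|
\le{}&\Big(m\sum_{i\ne j}r_{ij}^2\Big)^{1/2}
+3\Big(mL\sum_{i\ne j}\|b_{ij}-b_i\|^2\Big)^{1/2}\\
&+3K\sqrt L\sum_i\|b_i-\theta x_i\| .
\end{align*}
The right side no longer involves $G$. By \eqref{eq:overlap} and \eqref{eq:local} it is $O_P(\beta^2\sqrt{KL}\sqrt m)=o_P(\sqrt m)$. Finally, F3 and \eqref{eq:local} give $\theta\sum_G|\ip{x_i}{x_j}|=O_P(\sqrt m)$, so we may divide by $\Lambda=1+o_P(1)$.
\end{proof}

\subsection{Conditional Independence}

We next construct a vector $h$ for which \eqref{eq:decomp} is useful at every $d$. For large $d$ it comes from the Hubbard--Stratonovich transform, in the way that Bauerschmidt and Bodineau \cite{bb} use it for spin systems. Define
\[
\Gamma=\theta\,(XX^T-\lambda I),\qquad \lambda=(\sqrt d-2\sqrt N)_+^2,\qquad \omega=\max_i\Gamma_{ii},
\]
and let $\Gamma_S$ be the principal submatrix indexed by $S$.

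\begin{lemma}\label{lem:field}
Assume \eqref{eq:local}. For $X$ in a set of probability tending to one, $\Gamma\succeq0$ and, for all $S$,
\begin{equation}\label{eq:Gamma}
\omega\le C\beta,\qquad \omega\|\Gamma\|\le C\beta^2,\qquad
\|\Gamma_S\|\le C\Big(\beta+\sqrt{\frac{|S|}{m}}+|S|\sqrt{\frac{L}{md}}\Big).
\end{equation}
On that set there is a random vector $h\in\R^N$ with these properties:
\begin{enumerate}
\item[(a)] given $(X,h)$, the labels are independent with means $\tanh h_i$;
\item[(b)] given $X$, the vectors $h$ and $-h$ have the same law;
\item[(c)] $\Var(\varphi(h)\mid X)\le2\,\E[\nabla\varphi^T\Gamma\,\nabla\varphi\mid X]$ for every smooth Lipschitz $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work on the event where F1--F3 hold. If $d>4N$, then F2 gives $0\preceq\Gamma\preceq8\theta\sqrt{Nd}\,I=8\beta I$. If $d\le4N$, then $\lambda=0$, $\|\Gamma\|\le CN\theta$ and $\omega\le2a^2\le4\beta$. Since $a^2N\theta=\beta^2$, the first two bounds in \eqref{eq:Gamma} follow. In both cases $\theta(d-\lambda)\le4\beta$, so F1 gives
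\[
\|\Gamma_S\|\le4\beta+C\theta\big(\sqrt{dL|S|}+L|S|\big).
\]
With \eqref{eq:local} this is the third bound.

For (c) we use the Bakry--\'Emery criterion \cite{bgl}: on Euclidean space or a sphere, a density proportional to $e^{-F}$ with $\mathrm{Ric}+\mathrm{Hess}\,F\ge\varrho>0$ satisfies $\Var\,\varphi\le\varrho^{-1}\E\|\nabla\varphi\|^2$.

\textit{Case (N).} Integrating out $\mu$ and using $\|\ell\|^2=N$, the conditional law of $\ell$ is proportional to $\exp(\ell^TB\ell/2)$, where $B=\Gamma/(1+N\theta)$. Here $\|B\|\le C(N\theta+\beta)\to0$. Take an independent $\xi\sim\mathcal N(0,I_N)$ and put $y=B^{1/2}\ell+\xi$ and $h=B^{1/2}y$. The conditional density of $(\ell,y)$ is proportional to $\exp(-\|y\|^2/2+\ip{h}{\ell})$, which gives (a) and (b). The density of $y$ is proportional to $e^{-F}$ with $F=\|y\|^2/2-\sum_i\log\cosh h_i$. Its Hessian is at least $I-B\succeq I/2$, and (c) follows because $B\preceq\Gamma$.

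\textit{Case (S).} Write $\mu=av$ and take $h=aXv$. Then (a) and (b) are immediate. The conditional density of $v$ on the unit sphere is proportional to $e^{-F}$ with $F=-\sum_i\log\cosh h_i$. The spherical Hessian is the tangential part of $\nabla^2F-\ip{\nabla F}{v}I$. Its eigenvalues are therefore at least
\[
-a^2\|X\|^2+\sum_ih_i\tanh h_i\;\ge\;-a^2\big(\|X\|^2-\|Xv\|^2\big)-\sum_i\min(h_i^2,h_i^4).
\]
By F2, the first term is at most $8a^2\sqrt{Nd}=8\beta d$ in absolute value. For the second, order the $h_i^2$ decreasingly. By F1 the first $k$ of them sum to at most $Ca^2(d+k\log(eN/k))$, so the $k$-th is at most $Ca^2(d/k+\log(eN/k))$. Use $h_i^2$ for the first $\lceil d/L\rceil$ terms and $h_i^4$ for the others. Uniformly in $v$,
\[
\sum_i\min(h_i^2,h_i^4)\le C\big(a^2d+a^4dL+a^4N\big)=o(d),
\]
because $a^4=\beta^2d/N$, $\beta^2L=O(1)$ and $d/N\to0$. The Ricci curvature is $d-2$, so we may take $\varrho=d/2$. The spherical gradient of $\varphi(aXv)$ has squared norm at most $d\,\nabla\varphi^T\Gamma\nabla\varphi$, which gives (c).
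\end{proof}

\subsection{The Normal Approximation}

Under the alternative, $T$ is its null version plus a shift. As in \cite{ramdas}, normality comes from a fourth moment in which $d$ does not appear.

\begin{lemma}\label{lem:clt}
Assume \eqref{eq:local} and G1--G3. There are independent fair signs $\eta_i$, independent of $X$, such that
\[
T=T_0+\theta\sum_G\ip{x_i}{x_j}+o_P(\sqrt m),\qquad T_0:=\sum_G\eta_i\eta_j .
\]
If also $\Prob_0(M\ge cm)\to1$, then $T_0/\sqrt M$ converges in law to $\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:decomp} with the vector $h$ of Lemma \ref{lem:field}. We treat its three terms separately.

\textit{The linear term.} Let $S_i$ be the set of neighbors of $i$. The function $(Au)_i$ is odd in $h$, so it has conditional mean zero. Its gradient is supported on $S_i$ and has entries in $[0,1]$. By (c) and \eqref{eq:Gamma},
\begin{align}
\E[\|Au\|^2\mid X]&\le2\sum_iD_i\|\Gamma_{S_i}\|\notag\\
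&\le C\Big(\beta m+\sqrt{m\max_iD_i}+\sqrt{\frac{L}{md}}\sum_iD_i^2\Big)=o_P(m).\label{eq:Au}
\end{align}
The last step uses G3, and G2 with $\max_iD_i\le\|A\|^2$. Given $(X,h)$, the linear term is centered with variance at most $\|Au\|^2$. It is therefore $o_P(\sqrt m)$.

\textit{The term $f(h)$.} Its conditional mean is $\E[T\mid X]$, which Lemma \ref{lem:mean} evaluates. Since $\nabla f$ is odd, it has conditional mean zero. Applying (c) to $f$, and then to each coordinate of $\Gamma^{1/2}\nabla f$, gives
\[
\Var(f\mid X)\le4\,\E\big[\|\Gamma^{1/2}\nabla^2f\,\Gamma^{1/2}\|_F^2\mid X\big].
\]
We have $\nabla^2f=R+R^T+\mathrm{diag}(w)$, where $R_{ij}=1\{i\to j\}(1-u_i^2)(1-u_j^2)$ and $|w_i|\le|(Au)_i|$. Each row of the matrix $(\Gamma_{ij}^2)$ sums to at most $\omega\|\Gamma\|$. Hence the diagonal part contributes
\[
\sum_{i,j}w_iw_j\Gamma_{ij}^2\le\omega\|\Gamma\|\,\|Au\|^2,
\]
whose conditional mean is $o_P(m)$ by \eqref{eq:Au}. For the other part,
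\[
\|\Gamma^{1/2}R\,\Gamma^{1/2}\|_F^2=\sum_{i\to j}\ \sum_{i'\to j'}R_{ij}R_{i'j'}\Gamma_{ii'}\Gamma_{jj'} .
\]
The terms with $j=j'$ sum to $\sum_j\Gamma_{jj}R_{\cdot j}^T\Gamma R_{\cdot j}\le\omega\|\Gamma\|m\le C\beta^2m$. By G1, the remaining terms are bounded, for every $h$, by
\[
K^2\max_{j\ne j'}|\Gamma_{jj'}|\sum_{i,i'}|\Gamma_{ii'}|
=O_P\big(K^2\cdot\beta\sqrt{L/N}\cdot\beta N^{3/2}\big)=O_P(m/\sqrt L).
\]
Here we used F3 for the maximum, and $\omega\le C\beta$ and $\E_0|\ip{x_i}{x_{i'}}|\le\sqrt d$ for the sum. Thus $f(h)=\theta\sum_G\ip{x_i}{x_j}+o_P(\sqrt m)$.

\textit{The quadratic term.} Given $(X,h)$, couple each $\ell_i$ with a fair sign $\eta_i$ so that they differ with probability $|u_i|/2$, independently over $i$. Then $\eta$ is independent of $(X,h)$. The variables $\epsilon_i\epsilon_j-\eta_i\eta_j$ are conditionally centered and uncorrelated across distinct edges, with second moments at most $4(|u_i|+|u_j|)$. So
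\begin{equation}\label{eq:couple}
\E\Big[\Big(\sum_G\epsilon_i\epsilon_j-T_0\Big)^2\ \Big|\ X,h\Big]\le4\sum_iD_i|u_i| .
\end{equation}
By (b) and (c), $\E[u_i^2\mid X]\le2\omega\le C\beta$, so the right side is $o_P(m)$. This proves the expansion.

\textit{Normality.} Given $X$, the sum $T_0$ has variance $M$ and fourth moment $3M^2-2M+24C_4$, where $C_4$ is the number of four-cycles in $G$. We have $8C_4\le\tr A^4\le2M\|A\|^2=o_P(M^2)$. De Jong's theorem \cite{dejong} states that a degenerate quadratic form in independent variables is asymptotically normal if its standardized fourth moment tends to $3$ and the largest share of its variance involving any one variable tends to $0$. That share is $\max_iD_i/M=o_P(1)$. We apply the theorem conditionally on $X$.
\end{proof}

\subsection{The Inner Product Along an Edge}

What remains is a question about a standard Gaussian point cloud, with no labels. Let
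\[
\rho_G=\frac{1}{Md}\sum_G\ip{x_i}{x_j}.
\]

\begin{lemma}\label{lem:geom}
Under $\Prob_0$, as $(N,d)\to\infty$:
\begin{enumerate}
\item[(a)] For CM, at any relative rate, $\rho_G=(1+o_P(1))\sqrt{1-N^{-2/d}}$.
\item[(b)] Under A2, the graphs MST and NN satisfy G1--G3, have $M=(1+o_P(1))m$ edges, and
\[
\rho_G=(1+o_P(1))\sqrt{\frac{4\log(N/K)}{3d}} .
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:geom}. The two constants differ for the following reason. A perfect matching pays for every squared norm exactly once, so it only maximizes inner products. A nearest neighbor can be near either because its inner product is large or because its norm is small. These two effects have variances in the ratio $2:1$, and only the first carries the signal.

We can now finish. A perfect matching satisfies G1--G3 trivially, with $M=n$. For all three graphs, Lemma \ref{lem:clt} gives
\begin{equation}\label{eq:final}
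\frac{T}{\sqrt M}=\frac{T_0}{\sqrt M}+\frac{\Psi^2}{4}\sqrt M\,\rho_G+o_P(1).
\end{equation}
Lemma \ref{lem:geom} holds under the alternative too, by the first claim of Lemma \ref{lem:mean}. It shows that the middle term is $\gamma+o_P(1)$, which gives the power. Taking $\Psi=0$ gives the type-1 error. Together with Appendix \ref{app:small}, this proves Theorem \ref{thm:main}, and Corollary 1 is immediate.

For Corollary \ref{cor:any}, fix $b>1$. The cosine of the angle between two independent Gaussian vectors exceeds $s\ge0$ with probability at most $e^{-ds^2/2}$. So the expected number of pairs with cosine above $b\sqrt{2\log(N/K)/d}$ is at most $N^2(K/N)^{b^2}=o(m)$. With F3 this gives $\rho_G\le(1+o_P(1))\sqrt{2\log(N/K)/d}$. Since $M\le2nK$, the middle term of \eqref{eq:final} is at most $\bar\gamma+o_P(1)$.

\section{Conclusion}

Against a Gaussian mean shift in high dimensions, the local power of an edge-count test is set by two numbers: how many edges the graph has, and the average inner product along them. We computed both for the three classical graphs. Searching all pairs for a sparse graph gains a factor of order $\sqrt{\log N}$ over pairing blindly, and larger gains require more edges.

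Several cases are not covered here: MST and NN when $d$ grows more slowly than a power of $\log N$, unequal sampling probabilities, and non-spherical or non-Gaussian noise.

\begin{thebibliography}{99}\small
\bibitem{acp} E. Arias-Castro and B. Pelletier. On the consistency of the crossmatch test. \textit{J. Statist. Plann. Inference}, 2016.
\bibitem{athreya} S. Athreya, B. B. Bhattacharya, Y. Dahiya, K. Das, S. Ghoshal, S. Maniyar and E. S. Roy. Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests. arXiv:2610.29215, 2026.
\bibitem{bgl} D. Bakry, I. Gentil and M. Ledoux. \textit{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{banks} J. Banks, C. Moore, R. Vershynin, N. Verzelen and J. Xu. Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. \textit{IEEE Trans. Inform. Theory}, 2018.
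\bibitem{bb} R. Bauerschmidt and T. Bodineau. A very simple proof of the LSI for high temperature spin systems. \textit{J. Funct. Anal.}, 2019.
\bibitem{bh19} B. B. Bhattacharya. A general asymptotic framework for distribution-free graph-based two-sample tests. \textit{J. R. Stat. Soc. B}, 2019.
\bibitem{bh20} B. B. Bhattacharya. Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs. \textit{Ann. Statist.}, 2020.
\bibitem{bmg} M. Biswas, M. Mukhopadhyay and A. K. Ghosh. A distribution-free two-sample run test applicable to high-dimensional data. \textit{Biometrika}, 2014.
\bibitem{caps} A. Brieden, P. Gritzmann, R. Kannan, V. Klee, L. Lov\'asz and M. Simonovits. Deterministic and randomized polynomial-time approximation of radii. \textit{Mathematika}, 2001.
\bibitem{chen26} H. Chen. Dimension changes the scale-signal channel in nearest-neighbor two-sample testing. arXiv:2610.41271, 2026.
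\bibitem{chenfriedman} H. Chen and J. H. Friedman. A new graph-based two-sample test for multivariate and object data. \textit{J. Amer. Statist. Assoc.}, 2017.
\bibitem{cq} S. X. Chen and Y.-L. Qin. A two-sample test for high-dimensional data with applications to gene-set testing. \textit{Ann. Statist.}, 2010.
\bibitem{ds} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \textit{Handbook of the Geometry of Banach Spaces}, vol.~1, 2001.
\bibitem{dejong} P. de Jong. A central limit theorem for generalized quadratic forms. \textit{Probab. Theory Related Fields}, 1987.
\bibitem{fr} J. H. Friedman and L. C. Rafsky. Multivariate generalizations of the Wald--Wolfowitz and Smirnov two-sample tests. \textit{Ann. Statist.}, 1979.
\bibitem{gaoshao} H. Gao and X. Shao. Two sample testing in high dimension via maximum mean discrepancy. \textit{J. Mach. Learn. Res.}, 2023.
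\bibitem{ghosh} A. Ghosh, V. Sherkar, B. Banerjee and A. K. Ghosh. High-dimensional two-sample testing: from optimal transport to optimal derangements. arXiv:2610.38519, 2026.
\bibitem{henze} N. Henze. A multivariate two-sample test based on the number of nearest neighbor type coincidences. \textit{Ann. Statist.}, 1988.
\bibitem{hp} N. Henze and M. D. Penrose. On the multivariate runs test. \textit{Ann. Statist.}, 1999.
\bibitem{kanekar} R. R. Kanekar. Power properties of the two-sample test based on the nearest neighbors graph. Preprint, 2025.
\bibitem{nrt} C. M. Newman, Y. Rinott and A. Tversky. Nearest neighbors and Voronoi regions in certain point processes. \textit{Adv. Appl. Probab.}, 1983.
\bibitem{hubs} M. Radovanovi\'c, A. Nanopoulos and M. Ivanovi\'c. Hubs in space: popular nearest neighbors in high-dimensional data. \textit{J. Mach. Learn. Res.}, 2010.
\bibitem{ramdas} A. Ramdas, S. J. Reddi, B. P\'oczos, A. Singh and L. Wasserman. On the high-dimensional power of linear-time kernel two-sample testing under mean-difference alternatives. arXiv:1411.6314, 2014.
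\bibitem{rosenbaum} P. R. Rosenbaum. An exact distribution-free test comparing two multivariate distributions based on adjacency. \textit{J. R. Stat. Soc. B}, 2005.
\bibitem{schilling} M. F. Schilling. Multivariate two-sample tests based on nearest neighbors. \textit{J. Amer. Statist. Assoc.}, 1986.
\bibitem{yanzhang} J. Yan and X. Zhang. Kernel two-sample tests in high dimensions: interplay between moment discrepancy and dimension-and-sample orders. \textit{Biometrika}, 2023.
\bibitem{zhuchen} Y. Zhu and H. Chen. Limiting distributions of graph-based test statistics on sparse and dense graphs. \textit{Bernoulli}, 2024.
\end{thebibliography}

\appendix

\section{Remarks used in the proofs}

\subsection{Gaussian Matrices}\label{app:facts}

Except with probability $2e^{-s^2/2}$, the singular values of a $k\times l$ standard Gaussian matrix with $k\le l$ lie within $\sqrt k+s$ of $\sqrt l$ \cite{ds}. Under $\Prob_0$, the following therefore hold with probability tending to one.
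\begin{enumerate}
\item[F1.] Every submatrix of $X$ formed by $k$ rows has norm at most $\sqrt d+3\sqrt{k\log(eN/k)}$.
\item[F2.] All $\min(N,d)$ singular values of $X$ lie within $2\sqrt{\min(N,d)}$ of $\sqrt{\max(N,d)}$.
\end{enumerate}
For F1, take $s=2\sqrt{k\log(eN/k)}$ and a union bound over at most $(eN/k)^k$ sets of each size. When $d/L\to\infty$, Bernstein's inequality and a union bound add:
\begin{enumerate}
\item[F3.] $|\|x_i\|^2-d|\le C\sqrt{dL}$ and $|\ip{x_i}{x_j}|\le C\sqrt{dL}$ for all $i\ne j$.
\end{enumerate}

\subsection{Changing the Prior}\label{app:prior}

Given the labels, $W=N^{-1/2}\sum_i\ell_ix_i$ is sufficient for $\mu$. Under a rotation-invariant prior its direction is uniform and independent of its norm. So the total variation distance between the laws of $(X,\ell)$ under the spherical and the Gaussian prior equals the distance between the two laws of $\|W\|^2$.

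Put $\nu=Na^2$, which is $o(d)$ in case (N). Under the Gaussian prior, $\|W\|^2$ is distributed as $(1+\nu/d)\chi^2_d$. Under the spherical prior it is $\chi^2_{d-1}$ plus an independent term $(\xi+\sqrt\nu)^2=\nu+o_P(\sqrt d)$, with $\xi$ standard normal. The standardized $\chi^2_d$ law converges to the normal law in total variation. Hence both laws are within $o(1)$ of $\mathcal N(d+\nu,2d)$.

\section{Proof of Lemma \ref{lem:geom}}\label{app:geom}

Let $\cos_{ij}$ be the cosine of the angle between $x_i$ and $x_j$. By rotation invariance, the norms $\|x_i\|$ and the cosines along the edges of any fixed forest are jointly independent.

\subsection{The Matching}

Put $\rho=\sqrt{1-N^{-2/d}}$. Then $\rho^2d\to\infty$ and $\rho^2d\le2L$. For $\sqrt{2/d}\le s\le1$, the probability that $\cos_{ij}\ge s$ is within absolute constant factors of $(1-s^2)^{(d-1)/2}/(s\sqrt d)$ \cite{caps}. By Bernoulli's inequality, $1-b^2\rho^2$ is at least $(1-\rho^2)^{b^2}$ for $0<b<1$, and at most that for $b>1$. Hence, for fixed $b$,
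\[
\Prob_0(\cos_{ij}\ge b\rho)\ge N^{-b^2-o(1)}\ \ (0<b<1),\qquad
\Prob_0(\cos_{ij}\ge b\rho)\le N^{-b^2+o(1)}\ \ (b>1).
\]
In particular, all $|\cos_{ij}|\le2\rho$ with probability tending to one. On that event, for every perfect matching, replacing each $\ip{x_i}{x_j}/d$ by $\cos_{ij}$ changes the sum over its edges by at most $2\rho\sum_i|\|x_i\|^2/d-1|=o_P(N\rho)$. The matching CM maximizes the sum of inner products. It is therefore enough to show that the largest sum of cosines over perfect matchings is $(1+o_P(1))n\rho$.

For $b>1$, only $o_P(N)$ pairs have cosine at least $b\rho$. This gives the upper bound. For $b<1$, consider the graph of all pairs with cosine at least $b\rho$. Its degrees are binomial with a common mean $\bar D\ge N^{1-b^2-o(1)}$, so they are uniformly $(1+o_P(1))\bar D$. By Vizing's theorem its edges split into $(1+o_P(1))\bar D$ matchings, one of which has $(1-o_P(1))n$ edges. Complete that one arbitrarily. The resulting sum is at least $(b-o_P(1))n\rho$, and we let $b\uparrow1$.

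\subsection{Nearest Neighbors and the Spanning Tree}

Condition G1 is clear: orient each edge toward the chosen neighbor, or toward a root of the tree. Define
\[
U_j=\frac{d-\|x_j\|^2}{2\sqrt{dL}},\qquad V_{ij}=\cos_{ij}\sqrt{\frac{d}{2L}} .
\]
On the event F3 these are bounded, and
\begin{equation}\label{eq:dist}
\|x_i-x_j\|^2=\|x_i\|^2+d-2\sqrt{dL}\,\Big(U_j+\sqrt2\,V_{ij}+O\big(\sqrt{L/d}\big)\Big).
\end{equation}

Since $d\gg L^3$, two tail estimates are available. First, uniformly for $y$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:tail}
\Prob_0(U_j\ge y)\asymp\Prob_0(V_{ij}\ge y)\asymp L^{-1/2}N^{-y^2}.
\end{equation}
This is Cram\'er's moderate deviation theorem for $U_j$, and the cap estimate above for $V_{ij}$. Second, $\E_0N^{2sU_j}$ and $\E_0N^{2sV_{ij}}$ are at most $CN^{s^2}$ for bounded $s$. By Chernoff's bound, a vector of boundedly many independent variables of these kinds lies in a convex set at distance $y=O(1)$ from the origin with probability at most $CN^{-y^2}$.

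\paragraph{Step 1: every point is near some hubs.}
Put $q=K/N$ and $r=\sqrt{\log(N/K)/L}$, so that $q=N^{-r^2}$ and $\sqrt c\le r\le1$. On the disk of radius $r$, the function $U+\sqrt2V$ has maximum $\sqrt3\,r$, attained at
\[
(U_*,V_*)=r\,\big(\sqrt{1/3},\sqrt{2/3}\big).
\]
Let $H=\{j:U_j\ge U_*\}$. By \eqref{eq:tail}, $|H|\asymp Nq^{1/3}L^{-1/2}$ with probability tending to one.

Let $\delta=3\log L/(rL)$. Call $j\in H\setminus\{i\}$ a \textit{partner} of $i$ if $V_{ij}\ge V_*-\delta$. Since $(V_*-\delta)^2\le V_*^2-r\delta$, this inequality has probability at least $cq^{2/3}L^{5/2}$. Given the norms, the number of partners of $i$ is binomial with mean at least $cKL^2$. So with probability tending to one, every point has at least $K$ partners.

Put $\bar r=r-2\delta/\sqrt3$, and call an ordered pair $(i,j)$ \textit{close} if
\[
U_j+\sqrt2\,V_{ij}\ge\sqrt3\,\bar r .
\]
Because $\sqrt{L/d}=o(\delta)$, equation \eqref{eq:dist} shows that $(i,j)$ is close whenever $x_j$ is no farther from $x_i$ than some partner of $i$. Hence $(i,j)$ is close whenever $j$ is one of the $K$ nearest neighbors of $i$.

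\paragraph{Step 2: almost every tree edge is a close pair.}
Take $K=1$. Choose a partner $\pi(i)$ for every $i$, and let $e_i=\|x_i-x_{\pi(i)}\|$. Call an MST edge $\{i,j\}$ \textit{exceptional} if it is longer than both $e_i$ and $e_j$. Every other MST edge is close in at least one direction.

Delete the exceptional edges. In any resulting component, pick a vertex $i$ with the smallest $e_i$. By minimality of the tree, every edge on the tree path from $i$ to $\pi(i)$ has length at most $e_i$. If this path left the component, it would use an exceptional edge with an endpoint $i'$ inside the component. That edge is longer than $e_{i'}\ge e_i$, a contradiction. So every component contains a point of $H$, and there are fewer than $|H|=O_P(N^{2/3})$ exceptional edges.

\paragraph{Step 3: counting close pairs.}
Let $\bar q=N^{-\bar r^2}$, so that $q\le\bar q\le qL^7$. For distinct indices, the probability that all the listed pairs are close is at most $C$ times the entry below.
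\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccccc}
$(i,j)$ & $(i,j),(i',j)$ & $(i,j),(j,i)$ & $(i,j),(i,j')$ & $(i,j),(i',j),(i,j')$\\ \hline
$\bar q$ & $\bar q^{3/2}$ & $\bar q^{6/5}$ & $\bar q^{2}$ & $\bar q^{5/2}$
\end{tabular}
\end{center}
The first entry is the Chernoff bound. The second and third follow from the same bound after adding the two inequalities, which gives respectively
\[
2U_j+\sqrt2V_{ij}+\sqrt2V_{i'j}\ge2\sqrt3\,\bar r,\qquad
U_i+U_j+2\sqrt2V_{ij}\ge2\sqrt3\,\bar r .
\]
These half-spaces lie at squared distances $12\bar r^2/8$ and $12\bar r^2/10$ from the origin. The last two entries follow by independence.

Let $J$ be the $0/1$ matrix of close pairs, with zero diagonal. Apart from exceptional edges, $A\le J+J^T$ entrywise. The squared row and column sums of $J$ have total expectation at most $CN^3\bar q^{3/2}\le Cm^{3/2}L^{21/2}$. The graph of exceptional edges has squared degrees summing to $O_P(N^{4/3})$. Since $\sqrt{d/L}\ge L^{11}$, condition G3 holds. Similarly, because $q\le N^{-c}$,
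\[
\E_0\|J\|^4\le\E_0\sum_{i,i',j,j'}J_{ij}J_{i'j}J_{ij'}J_{i'j'}
\le C\big(N^4\bar q^{5/2}+N^3\bar q^{3/2}\big)=o(m^2).
\]
The adjacency matrix of the exceptional edges has squared norm $O_P(N^{2/3})$, so G2 holds. The number of mutual neighbors is $O_P(N^2\bar q^{6/5})=o_P(m)$, which gives $M=(1+o_P(1))m$ for NN. For MST, $M=N-1$.

\paragraph{Step 4: the typical edge.}
Fix $\zeta>0$. Each of the two convex sets
\[
\big\{(U,V):\ U+\sqrt2V\ge\sqrt3\,\bar r,\ \ \pm(V-V_*)\ge\zeta\big\}
\]
has squared distance at least $r^2+\zeta^2-o(1)$ from the origin. So only $o_P(m)$ close pairs have $|V_{ij}-V_*|\ge\zeta$. All $V_{ij}$ are bounded on F3, so their average over the edges is $V_*+o_P(1)$. Also $\|x_i\|\|x_j\|=(1+o(1))d$ uniformly. Therefore
\[
\rho_G=(1+o_P(1))\,V_*\sqrt{2L/d}=(1+o_P(1))\sqrt{\frac{4\log(N/K)}{3d}}. \qquad\square
\]

\section{The Cross-match Test when $d=O(\log N)$}\label{app:small}

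Here $1-N^{-2/d}$ is bounded away from zero, so boundedness of $\gamma_{\rm CM}$ means $a^2=O(N^{-1/2})$. The argument of Section 2 then works as it stands. Fix $\mu=av$ and take $h=X\mu$. By \eqref{eq:kernels}, the density of $X$ with respect to $\Prob_0$ has second moment $\cosh^N(a^2)=O(1)$. Thus every function of $X$ that is $o_P(1)$ under $\Prob_0$ is $o_P(1)$ under the alternative.

Work under $\Prob_0$. Both $\|Au\|^2=\sum_iu_i^2$ and $\sum_i|u_i|$ are $o_P(N)$. Since $|u_iu_j-h_ih_j|\le h_i^4+h_j^4$, we have
\[
f(h)=a^2v^TYv+O_P(Na^4),\qquad Y=\tfrac12X^TAX .
\]
The matching is invariant under rotations, so the law of $v^TYv-\tr Y/d$ does not depend on $v$. We may therefore take $v$ uniform on the sphere and independent of $X$. Given $X$, this variable is centered, and by the Poincar\'e inequality on the sphere its variance is at most $4\|Y\|^2/(d-1)$. By F2, $\|Y\|=O_P(N)$. As $d\to\infty$,
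\[
f(h)=\frac{a^2}{d}\sum_G\ip{x_i}{x_j}+o_P(\sqrt N).
\]

These estimates and Lemma \ref{lem:geom}(a) transfer to the alternative. Combining them with \eqref{eq:decomp} and \eqref{eq:couple} gives
\[
T/\sqrt n=T_0/\sqrt n+\gamma_{\rm CM}+o_P(1),
\]
where $T_0$ is a sum of $n$ independent fair signs. The central limit theorem completes the proof. \hfill$\square$

\end{document}
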